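\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On well-posedness and uniqueness for the ultrahyperbolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Craig and Weinstein that a nonlocal
constraint makes the Cauchy problem for the ultrahyperbolic equation well-posed.
One unitary change of unknowns diagonalizes the equation and the constraints
together, at all frequencies and in all of the energy spaces. Existence,
uniqueness and stability are read off from a single formula, which also shows
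that the constraint is necessary for bounded evolution. We then prove their
version of Courant's uniqueness theorem by one energy inequality, using neither
Asgeirsson's theorem nor Holmgren's. The same inequality decides when infinitely
many derivatives on a subspace of higher codimension determine a solution.

\medskip\noindent
\textbf{Keywords:} ultrahyperbolic equation, nonlocal constraint, unique
continuation
\end{abstract}

\section{Introduction}

The ultrahyperbolic equation
\begin{equation}\label{ultra}
\triangle_x u-\triangle_y u=0,\qquad x\in\R^{d_1},\quad y\in\R^{d_2},
\end{equation}
is the basic model of a field in a space-time with $d_2$ time dimensions. For
$d_2\ge2$ its Cauchy problem has modes of arbitrarily fast growth, and this has
been used as an argument against such space-times (Tegmark 1997). Craig \&
Weinstein (2009) showed that a constraint on the Fourier transform of the data
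restores a unique and stable evolution. This is their main theorem, and our
first purpose is to simplify its proof.

Their argument is by Fourier synthesis. It divides frequency space into two
regions, finds a trigonometric propagator matrix in one and a hyperbolic matrix
in the other, splits the second into growing and decaying parts, estimates the
norm in each region, and reassembles the pieces. We know of no later proof that
departs from this; Foster \& M\"uller (2010) recall the trigonometric part. We
also use the Fourier transform, but we allow the square root of the symbol to be
complex and factor the equation before solving it. The two regions then need not
be separated, no propagator matrix is computed, and the only norm computation is
the parallelogram law. The factorization is the classical one of d'Alembert. What
makes it effective here is that the same two unknowns diagonalize the equation,
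the norm and the constraints.

The other two results announced by Craig \& Weinstein concern uniqueness. One is
that finitely many derivatives on a subspace of higher codimension do not
determine a solution. The other is a version of a theorem of Courant (1962), by
which Cauchy data near a spacelike disk determine the solution in a double cone.
Courant combines the mean value theorem of Asgeirsson (1937) with the recovery of
a function from its spherical means. Craig \& Weinstein apply the Holmgren--John
theorem to families of tilted hyperboloids. Our proof keeps only the energy
inequality for Darboux's equation, which is one step in the classical proof of
Asgeirsson's theorem, and applies it to each spherical harmonic in $y$. The idea
of expanding in harmonics is not ours. As reported by Takiguchi (2002), Ehrenpreis
used it to show that a wave is determined by all of its derivatives along the time
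axis, which is the case $d_1=1$ with the roles of $x$ and $y$ exchanged. For unique
continuation from infinite order vanishing with variable coefficients, see
Baouendi \& Zachmanoglou (1978) and Lebeau (1999).

Throughout, $d_1,d_2\ge1$. We write $y=(t,y')$, where $t=y_1$ is the direction of
evolution, and we put $d=d_1+d_2-1$. The Cauchy problem on $N=\{t=0\}$ is
\begin{equation}\label{cauchy}
\partial_t^2u=Lu,\qquad u|_N=u_0,\qquad \partial_tu|_N=u_1,
\qquad\text{where } L=\triangle_x-\triangle_{y'} .
\end{equation}
The case $d_1=1$ is the ordinary wave equation with data on a hypersurface of
mixed signature.

The paper is arranged as follows. Section 2 proves the well-posedness theorem, and
does not depend on the rest. Section 3 treats nonuniqueness in higher codimension,
and section 4 the theorem of Courant. Together these two sections settle the case
of infinitely many prescribed derivatives, which Craig \& Weinstein leave open.
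Their Sobolev bounds for extension operators are neither used nor reproved here.

\section{The constrained Cauchy problem}

Let $\zeta=(\xi,\eta')$ be the Fourier variables dual to $(x,y')$, with the
transform normalized to be unitary. Set
\[
\kappa(\zeta)=\sqrt{|\eta'|^2-|\xi|^2}\ \in[0,\infty)\cup i(0,\infty),
\qquad \lambda=\operatorname{Re}\kappa\ge0 .
\]
Then $L$ has symbol $\kappa^2$, and $\kappa\ne0$ almost everywhere. On the set
$\{\lambda>0\}=\{|\eta'|>|\xi|\}$ we have $\kappa=\lambda$.

Fix an integer $m\ge0$ and put $d\mu=\sum_{|\gamma|\le m}\zeta^{2\gamma}\,d\zeta$,
so that $\|f\|_{H^m}=\|\hat f\|_{L^2(\mu)}$. The phase space $X^m$ of Craig \&
Weinstein, with $X=X^0$, has the norm
\[
\|v\|_{X^m}^2=\int\bigl(|\kappa\hat v_0|^2+|\hat v_1|^2\bigr)\,d\mu,
\qquad v=(v_0,v_1).
\]
We take $X^m$ to be complete: an element is specified by any pair of measurable
functions $\hat v_0,\hat v_1$ for which this integral is finite. Since
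$|\kappa|\le|\zeta|$, it contains $H^{m+1}\times H^m$. The center stable, center
unstable and center subspaces are
\begin{align*}
X^{m,S}&=\{v\in X^m:\ \hat v_1+\lambda\hat v_0=0\text{ a.e. on }\{\lambda>0\}\},\\
X^{m,U}&=\{v\in X^m:\ \hat v_1-\lambda\hat v_0=0\text{ a.e. on }\{\lambda>0\}\},\\
X^{m,C}&=X^{m,S}\cap X^{m,U}.
\end{align*}
Thus $X^{m,C}$ consists of the data whose Fourier transforms vanish where
$|\eta'|>|\xi|$.

A \emph{solution in $X^m$} on an interval $I\ni0$ is a continuous curve
$v(t)=(u(t),\partial_tu(t))$ in $X^m$ which satisfies \eqref{cauchy} in the
transformed and integrated form
\begin{equation}\label{system}
\hat v_0(t)-\hat v_0(0)=\int_0^t\hat v_1\,ds,\qquad
\hat v_1(t)-\hat v_1(0)=\int_0^t\kappa^2\hat v_0\,ds .
\end{equation}
Both integrands are continuous with values in $L^2_{\rm loc}(d\zeta)$, and the
integrals are taken there. When $u_0\in L^2$, this says that $u\in C^1(I;L^2)$ and
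that \eqref{cauchy} holds in the sense of distributions.

\begin{theorem}\label{main}
Let $(Y,I)$ be one of the pairs
\[
(X^{m,S},[0,\infty)),\qquad (X^{m,U},(-\infty,0]),\qquad (X^{m,C},\R).
\]
For each $v=(u_0,u_1)\in Y$ the Cauchy problem has a unique solution
$\Phi_tv$ in $X^m$ on $I$. It remains in $Y$, the map $t\mapsto u(t)-u_0$ is
$C^1$ with values in $H^m$, and
\begin{equation}\label{bound}
\|\Phi_tv-\Phi_t\tilde v\|_{X^m}\le\|v-\tilde v\|_{X^m},
\qquad v,\tilde v\in Y,\quad t\in I,
\end{equation}
with equality when $Y=X^{m,C}$. Conversely, the data of any solution which is
bounded in $X^m$ on $I$ belong to $Y$.
\end{theorem}

\begin{proof}
Take as unknowns
\[
p_\pm=\frac{\hat v_1\pm\kappa\hat v_0}{\sqrt2}.
\]
By the parallelogram law, $v\mapsto(p_+,p_-)$ is an isometry of $X^m$ onto
$L^2(\mu)\oplus L^2(\mu)$. The constraint for $X^{m,S}$ is that $p_+=0$ on
$\{\lambda>0\}$, and that for $X^{m,U}$ is that $p_-=0$ there. Multiplying the first
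equation of \eqref{system} by $\pm\kappa$ and adding the second gives the
equivalent system $\partial_tp_\pm=\pm\kappa p_\pm$. Since $\kappa$ is bounded on
every ball, this has exactly one solution in $L^2_{\rm loc}$, namely
\begin{equation}\label{flow}
p_\pm(t)=e^{\pm t\kappa}p_\pm(0).
\end{equation}
This proves uniqueness, shows that the constraints persist, and gives
\begin{equation}\label{norm}
\|\Phi_tv\|_{X^m}^2=\int\Bigl(e^{2t\lambda}|p_+(0)|^2
+e^{-2t\lambda}|p_-(0)|^2\Bigr)\,d\mu .
\end{equation}

If $v\in Y$ and $t\in I$, each exponential in \eqref{norm} is at most $1$ wherever
the function it multiplies is nonzero, and it equals $1$ there if $Y=X^{m,C}$.
Hence \eqref{flow} is a curve in $X^m$, continuous by dominated convergence, and
\eqref{bound} follows by linearity. The $C^1$ statement is the first equation of
\eqref{system}, because $v_1$ is continuous in $H^m$. If $v\notin Y$, one of the two
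terms of \eqref{norm} tends to infinity at an end of $I$, by monotone convergence.
\end{proof}

The norm of $X^m$ degenerates on the cone $\kappa=0$, so it does not control $u_0$
itself in $H^m$. That control is available for the Sobolev data from which Craig
\& Weinstein start.

\begin{corollary}\label{sobolev}
Let $v\in Y$ and $u_0\in H^m$, as is the case for all data in $H^{m+1}\times H^m$
satisfying the constraint. Then $u\in C^1(I;H^m)$ and
\[
\|u(t)\|_{H^m}\le\|u_0\|_{H^m}+|t|\,\|v\|_{X^m}.
\]
If $m>d/2+2$, then $u$ is a classical $C^2$ solution.
\end{corollary}

\begin{proof}
Integrate the bound $\|\partial_tu(t)\|_{H^m}\le\|v\|_{X^m}$. For $m>d/2+2$,
Sobolev embedding makes $u$, $\partial_tu$ and their $(x,y')$ derivatives up to
order two jointly continuous. So is $\partial_t^2u=Lu$.
\end{proof}

We remark that for data in $Y\cap X^{m+1}$ the whole curve $\Phi_tv$ is $C^1$ in
$X^m$. Indeed $\kappa p_\pm(0)\in L^2(\mu)$ in that case, so \eqref{flow} may be
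differentiated by dominated convergence.

\section{Nonuniqueness in higher codimension}

Let $M$ be a proper subspace of $N$ obtained by setting some of the coordinates
$(x,y')$ equal to zero. Part (a) of the next theorem, and the construction which
proves it, are due to Craig \& Weinstein. Part (b) uses a classical function of
Stieltjes (1894).

\begin{theorem}\label{nonunique}
{\rm(a)} For each $k$ there is a nonzero smooth global solution of \eqref{ultra},
with data in every $X^{m,C}$, whose derivatives of order at most $k$ vanish on $M$.

{\rm(b)} If one of the coordinates $x_j$ vanishes on $M$, there is such a solution
whose derivatives of all orders vanish on $M$.
\end{theorem}

\begin{proof}
A smooth solution satisfies
\begin{equation}\label{jets}
\partial_t^{2j}u=L^ju,\qquad \partial_t^{2j+1}u=L^j\partial_tu .
\end{equation}
If $u_1=0$, the solution therefore vanishes on $M$ to the same order as $u_0$. By
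Corollary~\ref{sobolev} it suffices to find a nonzero $u_0\in\bigcap_mH^m$ which
vanishes on $M$ to the required order and has $\hat u_0$ supported in
$\{|\eta'|<|\xi|\}$.

For (a), take $\varphi\neq0$ with $\hat\varphi\in C_0^\infty(\{|\eta'|<|\xi|\})$,
and let $u_0=z^{k+1}\varphi$, where $z$ is a coordinate of $N$ which vanishes on
$M$. Then $\hat u_0$ is a multiple of a derivative of $\hat\varphi$, so it has the
required support.

For (b), say $x_1=0$ on $M$. Let $g(s)=e^{-s^{1/4}}\sin s^{1/4}$ for $s>0$, and
$g(s)=0$ otherwise. The substitution $s=\tau^4$ gives
\[
\int s^jg(s)\,ds=4\,(4j+3)!\,\operatorname{Im}\,(1-i)^{-4j-4}=0,
\qquad j=0,1,2,\dots
\]
Put $\hat u_0=g(\xi_1-1)h$, where $h\neq0$ is a smooth function of the remaining
frequency variables, compactly supported in the open unit ball. Then $\hat u_0$
decays rapidly, $|\eta'|<1\le|\xi|$ on its support, and all of its moments in
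$\xi_1$ vanish. Hence all derivatives of $u_0$ vanish on $\{x_1=0\}$.
\end{proof}

Real examples are obtained by taking real or imaginary parts.

\section{The uniqueness theorem of Courant}

Consider the double cone and the spacelike disk
\[
D=\{(x,y):|x|+|y|<1\},\qquad B=\{(x,0):|x|<1\}.
\]

\begin{theorem}\label{courant}
Let $u\in C^2(D)$ solve \eqref{ultra}. If its Cauchy data vanish on a neighborhood
of $B$ in $N\cap D$, then $u=0$ in $D$.
\end{theorem}

The ellipsoid $\{t=0,\ |x|^2+|y'|^2/\varepsilon^2<1\}$ of Craig \& Weinstein
contains such a neighborhood for every $\varepsilon>0$, and so does the cylinder
of Courant. Since $D$ is open, all derivatives of $u$ then vanish on $N\cap D$ as
well. The theorem rests on the following lemma, in which
$K_a=\{|x|+|y|\le a\}$.

\begin{lemma}\label{flat}
Let $u$ be a smooth solution of \eqref{ultra} near $K_a$, all of whose derivatives
vanish on $K_a\cap\{y=0\}$. Then $u=0$ on $K_a$.
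\end{lemma}

\begin{proof}
We may suppose that $u$ is real. Let $n=d_2$, and let $P$ be a real spherical
harmonic of degree $k$ on the unit sphere $S\subset\R^n$. We use two standard
facts: $\triangle_SP=-k(k+n-2)P$, and spherical harmonics are complete in
$L^2(S)$. (For $n=1$ they are $1$ and $\theta$ on $S=\{\pm1\}$, and
$\triangle_S=0$.) Define
\[
w(x,r)=r^{-k}\int_Su(x,r\theta)P(\theta)\,d\theta,
\qquad r>0,\quad|x|+r\le a .
\]
Writing $\triangle_y=\partial_r^2+(n-1)r^{-1}\partial_r+r^{-2}\triangle_S$ and
moving $\triangle_S$ onto $P$, we obtain Darboux's equation
\[
w_{rr}+\frac{2k+n-1}{r}\,w_r=\triangle_xw .
\]
By Taylor's formula, $u$ and its first derivatives are $O(|y|^j)$ on $K_a$ for
every $j$. Therefore $w$, $w_r$ and $\nabla_xw$ tend uniformly to zero as
$r\to0$, and so does the energy
\[
e(r)=\int_{|x|<a-r}\bigl(w_r^2+|\nabla_xw|^2\bigr)\,dx .
\]
On the other hand, with $\nu$ the outward normal, the divergence theorem gives
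\[
e'(r)=-\frac{2(2k+n-1)}{r}\int_{|x|<a-r}w_r^2\,dx
-\int_{|x|=a-r}\bigl(w_r^2+|\nabla_xw|^2-2w_r\,\partial_\nu w\bigr)\,d\sigma\le0 .
\]
Thus $e=0$, so $w_r=0$, and so $w=0$. As $P$ is arbitrary, completeness gives
$u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{courant}]
Fix $a<1$, and let $u_\delta$ be the mollification of $u$ in the variables
$(x,y')$ at scale $\delta$. For small $\delta$ it is a solution near $K_a$, and its
Cauchy data vanish on a neighborhood in $N$ of the compact disk
$K_a\cap\{y=0\}$. All $(x,y')$ derivatives of $u_\delta$ are $C^2$, so the equation
can be iterated to give \eqref{jets} for $u_\delta$. This shows that $u_\delta$ is
smooth and that all of its derivatives vanish on the disk. By Lemma~\ref{flat},
$u_\delta=0$ on $K_a$. Now let $\delta\to0$ and then $a\to1$.
\end{proof}

Letting $a\to\infty$ in the lemma and combining it with
Theorem~\ref{nonunique}(b), we obtain the answer for infinitely many derivatives.

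\begin{corollary}
Smooth global solutions of \eqref{ultra} are determined by their derivatives of
all orders on $M$ if and only if $M$ contains $\{y=0\}$. The same holds among
solutions with data in $X^{0,C}$.
\end{corollary}

Craig \& Weinstein also observe that their method survives perturbations of the
equation. For that purpose we do use Holmgren's theorem, in the following form
(H\"ormander 1983, Theorem 8.6.5). If a distribution solves a homogeneous linear
equation with real analytic coefficients, and vanishes on one side of a smooth
hypersurface near a noncharacteristic point, then it vanishes near that point. The
sweeping argument below is the standard one (John 1982; compare H\"ormander 1983,
Theorem 8.6.8), and it needs only one family of surfaces.

\begin{proposition}
Let $0<c\le1$. Replace \eqref{ultra} by a homogeneous linear second order equation
with real analytic coefficients in $D$, whose principal symbol is nonzero whenever
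$|\xi|<c|\eta|$. Then the hypotheses of Theorem~\ref{courant} imply that $u=0$
where $|y|<c(1-|x|)$.
\end{proposition}

\begin{proof}
The hypersurface $N$ is noncharacteristic, and the functions
$u\mathbf 1_{\{\pm t>0\}}$ are solutions near $B$. Hence $u=0$ near $B$. Suppose
that $\supp u$ contains a point with $|y|<c(1-|x|)$. For suitable $a<1$ and
$\delta>0$, this point satisfies $|y|<c\rho(x)$, where
$\rho(x)=a-\sqrt{|x|^2+\delta^2}$. The compact set
$\supp u\cap\{|y|\le c\rho(x)\}$ avoids $\{y=0\}$, so $|y|/\rho(x)$ attains a
minimum $s\in(0,c)$ on it. At a minimizing point, $u$ vanishes on one side of the
surface $|y|=s\rho(x)$. The conormal $(-s\nabla\rho,\,y/|y|)$ is noncharacteristic
because $s|\nabla\rho|<c$. By Holmgren's theorem that point is not in $\supp u$, a
contradiction.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

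Asgeirsson, L. 1937 \"Uber eine Mittelwertseigenschaft von L\"osungen homogener
linearer partieller Differentialgleichungen 2.\ Ordnung mit konstanten
Koeffizienten. \emph{Math. Ann.} \textbf{113}, 321--346.

Baouendi, M. S. \& Zachmanoglou, E. C. 1978 Unique continuation of solutions of
partial differential equations and inequalities from manifolds of any dimension.
\emph{Duke Math. J.} \textbf{45}, 1--13.

Courant, R. 1962 \emph{Methods of mathematical physics} (R. Courant \& D. Hilbert),
vol.~II, ch.~VI. New York: Interscience.

Craig, W. \& Weinstein, S. 2009 On determinism and well-posedness in multiple time
dimensions. \emph{Proc. R. Soc. A} \textbf{465}, 3023--3046. arXiv:0812.0210.

Foster, J. G. \& M\"uller, B. 2010 Physics with two time dimensions.
arXiv:1001.2485.

H\"ormander, L. 1983 \emph{The analysis of linear partial differential operators I}.
Berlin: Springer.

John, F. 1982 \emph{Partial differential equations}, 4th edn. New York: Springer.

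Lebeau, G. 1999 Un probl\`eme d'unicit\'e forte pour l'\'equation des ondes.
\emph{Comm. Partial Differential Equations} \textbf{24}, 777--783.

Stieltjes, T. J. 1894 Recherches sur les fractions continues. \emph{Ann. Fac. Sci.
Toulouse} \textbf{8}, J1--J122.

Takiguchi, T. 2002 Non-uniqueness in an overdetermined Cauchy problem for the wave
equation. \emph{J. Math. Sci. Univ. Tokyo} \textbf{9}, 545--563.

Tegmark, M. 1997 On the dimensionality of spacetime. \emph{Class. Quantum Grav.}
\textbf{14}, L69--L75.

\endgroup

\end{document}
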